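\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\Qbar{{\overline{\QQ}}}
\newcommand\OO{\mathcal{O}}
\newcommand\TT{\mathcal{T}}
\newcommand\AAA{\mathcal{A}}
\newcommand\LL{\mathcal{L}}
\newcommand\tX{{\widetilde X}}
\newcommand\xx{\mathbf{x}}
\newcommand\aaa{\mathfrak{a}}
\newcommand\ddd{\mathfrak{d}}
\newcommand\eee{\mathfrak{e}}
\newcommand\ppp{\mathfrak{p}}
\newcommand\mm{\mathfrak{m}}
\newcommand\MM{\mathfrak{M}}
\newcommand\SSS{\mathfrak{S}}
\newcommand\N{\mathfrak{N}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\Dfour{{\mathbf D}_4}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
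\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{1}

\title[Manin's conjecture in degree one]{Twisted conics and Manin's conjecture
for del Pezzo varieties of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Manin's conjecture, with Peyre's constant, for a family of Gorenstein
del Pezzo varieties of degree one over $\QQ$ in each dimension $m\geq 3$. They
have transversal $\Dfour$-singularities, and their general surface sections are
of type $2\Dfour$. The main step is an equidistribution theorem for the
solutions of $F(s,t)=ab^2$, where $F$ is an irreducible binary cubic form and
the square factor may have any size. Its proof combines the geometry of numbers
on a family of twisted conics with bilinear sums of quadratic symbols in a cubic
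field. The case of surfaces remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F\in\ZZ[s,t]$ be an irreducible binary cubic form with $F(1,0)=1$, and let
$Q$ be a positive definite integral quadratic form in $m\geq3$ variables
$\xx=(x_1,\dots,x_m)$. For $m=3$ we assume that the genus of $Q$ consists of one
class, as it does for $x_1^2+x_2^2+x_3^2$. The equation
\begin{equation}\label{eq:X}
  w^2=F(z,Q(\xx))
\end{equation}
defines a sextic $X$ in $\PP_\QQ(1,\dots,1,2,3)$. It is a del Pezzo variety of
dimension $m$ and degree one: the sheaf $\OO_X(1)$ is invertible and ample of
degree $1$, and $\omega_X^{-1}\cong\OO_X(m-1)$. Its singular locus is the
quadric $w=z=Q=0$, along which it has transversal type $\Dfour$. An
anticanonical height on $X(\QQ)$ is
\begin{equation*}
  H(\xx:z:w):=\Bigl(\max\{|z|,Q(\xx)\}^{1/2}
  \prod_p\max\{|x_1|_p,\dots,|x_m|_p,|z|_p^{1/2}\}\Bigr)^{m-1},
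\end{equation*}
and we put $N_{X,H}(B):=|\{P\in X(\QQ)\mid H(P)\leq B\}|$. The crepant
resolution $\tX$ of $X$ has Picard rank $3$ over $\QQ$. Thus the conjectures of
Manin and Peyre \cite{FMT,Pey95}, as extended in \cite{BT,Pey03}, predict growth
of order $B(\log B)^2$ with a specific constant. Our main result confirms this,
and no exceptional set has to be removed.

\begin{theorem}\label{thm:main}
Let $X$ be given by \eqref{eq:X}. There is $C>0$ such that, as $B\to\infty$,
\begin{equation*}
  N_{X,H}(B)=c_{X,H}B(\log B)^2+O\bigl(B\log B\,(\log\log B)^C\bigr),
\end{equation*}
where $c_{X,H}>0$ is the constant of \cite[Formule empirique 5.1]{Pey03} for
$\tX$. The number $C$ and the implied constant depend on $F$ and $Q$.
\end{theorem}

For example, the theorem applies to the threefold
$w^2=z^3+2(x_1^2+x_2^2+x_3^2)^3$. Geometrically, the family has one modulus, the
$j$-invariant of $w^2=F(z,1)$. The map $(z:Q)$ makes $\tX$ a quadric fibration
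over $\PP^1$ with three reducible geometric fibers, so no connected group acts
on $\tX$ with a dense orbit. If $F(s,1)$ has three real roots, then $\tX(\RR)$
maps onto two disjoint arcs, and $X$ is not stably rational over $\QQ$.

For del Pezzo surfaces, Manin's conjecture becomes harder as the degree
decreases. Over $\QQ$, there are non-toric cases of degree $5$ \cite{Bre02},
degree $4$ \cite{BB11}, degree $3$ \cite{BBD} and degree $2$ \cite{BaB}, the
last two being singular. Frei and Pieropan \cite{FP} made the torsor method
available over all number fields and treated a singular quartic surface. Among
del Pezzo varieties of higher dimension beyond the classical circle method, we
mention the singular cubics of \cite{Bre07,BBS,BMW}.

Much less is known in degree one. Le Boudec \cite{LB2} proved linear growth for
certain singular surfaces attached to quadratic twists of an elliptic curve with
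full rational $2$-torsion. Woo \cite{Woo} obtained an asymptotic formula for
integral points on surfaces of type $2\Dfour$, which are given by \eqref{eq:X}
with $m=2$. Colpo, Derenthal and Hwang \cite{CDH} counted the rational points on
a non-Gorenstein surface, for which the leading constant is a convergent sum
over fibers. We know of no earlier proof of the conjecture for a del Pezzo
threefold of degree one with canonical Gorenstein singularities.

\subsection{What is not proved}
The case one would most like to have is that of a degree one \emph{surface} with
ADE-singularities, which is recorded as open in \cite{CDH}. We do not settle it.
For $m\geq3$, the leading constants of the fibers of $\tX\to\PP^1$ are well
approximated by periodic functions of small period. For $m=2$ they are divisor
sums, whose long divisors lie beyond the reach of Theorem~\ref{thm:base} below.
Also, unlike \cite{FP}, we work over $\QQ$ only.

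\subsection{The method}
The fibration reduces the problem to counting the solutions of
\begin{equation}\label{eq:base}
  F(s,t)=ab^2,\qquad \gcd(s,t)=1,\qquad |a|\max\{|s|,|t|\}\leq T^2,
\end{equation}
subject to congruence conditions. If $|a|>T$, we fix $b$, and $(s,t)$ lies in
one of a few lattices. If $|a|\leq T$, we fix the square class of $s-t\theta$ in
the cubic field $\QQ(\theta)$ defined by $F$, and $(s:t)$ lifts to one of a
family of twisted conics. Both ranges contribute to the main term, and they meet
where a lattice or a conic carries a bounded number of points. The error terms
in each range depend on short lattice vectors. These are again solutions of
\eqref{eq:base}, but they belong to the \emph{other} range, where an upper bound
is available.

Working with two complementary fibrations is an established idea; see
\cite{BB11,LB1,BHB,Deh}. For split $F$, equation \eqref{eq:base} leads to the
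threefold $\sum a_ib_i^2=0$ of \cite{LB1,Deh}, and to the projective line with
three half points studied in \cite{ESZB,NX}. For irreducible $F$, the local
solubility of our conics is governed by quadratic symbols between an ideal and
its conjugates. We sum these symbols by the method used for diagonal conics in
\cite{FI} and for spins of ideals in \cite{FIMR}. From \cite{FP} we take the
partition of the solutions according to twists, and the use of the theorem of
Barroero and Widmer \cite{BW} to count uniformly in families.

\subsection{Description of the leading constant}
Let $\theta$ be a root of $F(s,1)$ and $L:=\QQ(\theta)$. Let $\zeta_{L,p}$ be the
factor at $p$ of the Dedekind zeta function $\zeta_L$, and $\rho_L$ the residue
of $\zeta_L$ at $1$. On the affine cone $\widehat X$ defined by \eqref{eq:X},
consider the form $\varpi:=\mathrm{d}\xx\dd z/(2w)$, and put
\begin{equation}\label{eq:omega}
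  \omega_\infty:=\frac{m-1}{2}\int_{\widehat X(\RR),\ |z|,Q(\xx)\leq1}|\varpi|,
  \qquad
  \omega_p:=\frac{1-p^{1-m}}{1-p^{-1}}\int_{\widehat X(\ZZ_p)}|\varpi|_p.
\end{equation}
Then
\begin{equation}\label{eq:c}
  c_{X,H}=\frac{3\rho_L\,\omega_\infty}{4(m-1)^3}
  \prod_p\Bigl(1-\frac1p\Bigr)^2\frac{\omega_p}{\zeta_{L,p}(1)}.
\end{equation}

\subsection{More notation}
We fix a finite set $\Sigma$ of primes that contains $2,3,5$ and the divisors of
the discriminants of $F$ and $Q$, and is so large that
$\OO_\Sigma:=\ZZ[\theta][1/p: p\in\Sigma]$ is a principal ideal domain. For
$y=(s,t)$ we write $\norm y:=\max\{|s|,|t|\}$ and $\nu(y):=s-t\theta$, so that
$F(y)=N_{L/\QQ}(\nu(y))$. If $y$ is primitive and $p\notin\Sigma$, then at most
one prime of $L$ above $p$ divides $\nu(y)$, and it has degree one.

For a place $v$ of $\QQ$, let $L_v:=L\otimes\QQ_v$, and let $n_v$ be the number
of places of $L$ above $v$. The norm of an ideal $\aaa$ is $\N\aaa$. The divisor
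function is $\tau$, and $\varrho(n)$ is the number of roots of $F(s,1)$ modulo
$n$. We have $\varrho(p^j)=\varrho(p)$ for $p\notin\Sigma$ and $\varrho(p^j)\ll1$
for all $p$. Comparison with the number of ideals of given norm shows that
$\sum_{b\leq P}\varrho(b^2)\ll P$.

The first minimum of a lattice $\Lambda\subseteq\RR^2$ is $\lambda_1(\Lambda)$.
The letters $C$ and $\delta$ denote large and small positive constants that may
change from line to line. They, and all implied constants, may depend on $F$,
$Q$, $\Sigma$ and the function $\Phi$ introduced below. Implied constants may
also depend on $\epsilon$ where it occurs.

\section{Parameterization of rational points on $X$}\label{sec:param}

Let $\TT$ be the set of triples $(y,a,b)$ with $y=(s,t)\in\ZZ^2$ primitive,
$a\in\ZZ$, $b\in\NN$, and
\begin{equation*}
  F(y)=ab^2,\qquad v_p(a)\leq1\text{ for all }p\in\Sigma.
\end{equation*}
The height of such a triple is $h:=(|a|\norm y)^{1/2}$. We write $b'$ for the
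part of $b$ prime to $\Sigma$, and $r_Q(n)$ for the number of $\xx\in\ZZ^m$ with
$Q(\xx)=n$.

\begin{lemma}\label{lem:param}
For $T\geq1$ we have $N_{X,H}(T^{m-1})=1+\sum_{e\geq1}\mu(e)N^*(T/e)$, where
\begin{equation*}
  N^*(T):=\sum_{\substack{(y,a,b)\in\TT\\ a,t>0}}\
  \sum_{\substack{1\leq k\leq T/h\\ \gcd(k,b')=1}}r_Q(atk^2).
\end{equation*}
\end{lemma}

\begin{proof}
Call an integral solution of \eqref{eq:X} reduced if no prime $p$ satisfies both
$p\mid\xx$ and $p^2\mid z$. A rational point has exactly two reduced
representatives. For these, $p\mid\xx$ implies $p\nmid z$, since $v_p(z)=1$
would give $v_p(w^2)=3$. Hence the height is $\max\{|z|,Q(\xx)\}^{(m-1)/2}$.
There is one point with $\xx=0$. By M\"obius inversion, it suffices to show that
$2N^*(T)$ is the number of all integral solutions with $\xx\neq0$ and
$|z|,Q(\xx)\leq T^2$.

Write $(z,Q(\xx))=gy$ with $g\in\NN$ and $y$ primitive, so $t>0$. There are two
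choices of $w$ if $gF(y)$ is a square, and none otherwise. In the first case
there are unique $a,b,k\in\NN$ with $g=ak^2$, $(y,a,b)\in\TT$ and
$\gcd(k,b')=1$. Indeed, $v_p(a)=\min\{v_p(g),v_p(F(y))\}$ for $p\notin\Sigma$,
and $v_p(a)$ is determined by its parity for $p\in\Sigma$. Finally,
$g\norm y=(hk)^2$.
\end{proof}

Next, we describe the distribution of $\TT$. Let $\TT_p$ be the set of triples
$(y,a,b)$ where $y\in\ZZ_p^2$ is primitive, $b\in\{1,p,p^2,\dots\}$, and
$a=F(y)/b^2$ is a nonzero element of $\ZZ_p$, with $v_p(a)\leq1$ if
$p\in\Sigma$. Let $\mm_p$ be the measure on $\TT_p$ given by $b\dd y$ for each
value of $b$.

A \emph{weight of level $q\in\NN$} is a product $f=\prod_pf_p$ of functions
$f_p:\ZZ_p^2\to[-1,1]$ with the following properties. We have $f_p=1$ for
$p\nmid q$. The value $f_p(n,b)$ depends only on $n\bmod q$ and on whether
$p\mid b$. It does not change if $n$ is multiplied by the square of a unit. We
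put
\begin{equation*}
  I_p(f):=\int_{\TT_p}f_p(at,b)\dd\mm_p,\qquad
  I(f):=\rho_L\prod_p\frac{I_p(f)}{\zeta_{L,p}(1)}.
\end{equation*}
Let $\Phi:\RR^2\smallsetminus\{0\}\to[0,1]$ be a semialgebraic function that is
constant on rays, and put
$J(\Phi):=\frac12\int_{\norm y\leq1}\Phi(y)|F(y)|^{-1/2}\dd y$. Polar
coordinates give
\begin{equation}\label{eq:polar}
  \int_{\norm y\leq S}\frac{\Phi(y)\dd y}{|F(y)|^{1/2}}=2J(\Phi)S^{1/2},\qquad
  \int_{|F(y)|\norm y\leq V^2}\Phi(y)\dd y=\tfrac12J(\Phi)V.
\end{equation}
Our second main result is proved in Sections
\ref{sec:lattice}--\ref{sec:first}.

\begin{theorem}\label{thm:base}
Uniformly for $T\geq16$, $q\in\NN$ and weights $f$ of level $q$,
\begin{equation*}
  \sum_{\substack{(y,a,b)\in\TT\\ h\leq T}}\Phi(y)f(at,b)
  =\tfrac32J(\Phi)I(f)\,T\log T+O\bigl(T\log\log T\cdot\log(q\log T)\bigr).
\end{equation*}
\end{theorem}

The constant $I(f)$ will arise in two ways. Let $I_p^{(j)}$ and $K_p^{(j)}$ be
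the contributions to $I_p(f)$ of the triples with $v_p(a)=j$ and with
$v_p(b)=j$, respectively. For $n\in\NN$, put
$\iota(n):=\prod_pI_p^{(v_p(n))}$ and $\kappa(n):=\prod_pK_p^{(v_p(n))}$.

\begin{lemma}\label{lem:euler}
The product $I(f)$ converges absolutely, and $I(f)\ll1$. For $A\geq1/2$, each of
the sums $\sum_{A<n\leq2A}\iota(n)$ and $\sum_{A<n\leq2A}\kappa(n)$ equals
$I(f)\log2+O(q^CA^{-\delta})$.
\end{lemma}

\begin{proof}
For $i\geq1$, the primitive $y\in\ZZ_p^2$ with $p^i\mid F(y)$ have measure
$\varrho(p^i)(1-1/p)p^{-i}$. If $p\notin\Sigma$ and $p\nmid q$, it follows that
\begin{equation}\label{eq:local_slices}
  I_p^{(0)}=K_p^{(0)}=1-p^{-2},\qquad
  I_p^{(j)}=K_p^{(j)}=\varrho(p)(1-1/p)p^{-j}\quad(j\geq1).
\end{equation}
For all $p$, both quantities are $O(p^{-j})$. This gives the convergence, and
$|I(f)|\leq I(1)$. It also shows that $\sum\iota(n)n^{-s}$ and
$\sum\kappa(n)n^{-s}$ have the form $\zeta_L(1+s)\sum g(n)n^{-s}$, with
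$\sum|g(n)|n^{1/4}\ll q^C$ and $\rho_L\sum g(n)=I(f)$. Now use that
$\sum_{x<\N\aaa\leq2x}\N\aaa^{-1}=\rho_L\log2+O(x^{-1/4})$ for all $x>0$.
\end{proof}

\section{Lattice points}\label{sec:lattice}

We use \cite[Theorem 1.3]{BW} in the following form. If $Z$ runs through a
semialgebraic family of bounded subsets of $\RR^2$, and $Z$ has diameter at most
$R$, then every lattice $\Lambda$ has
$\vol(Z)/\det\Lambda+O(1+R/\lambda_1(\Lambda))$ points in $Z$. The implied
constant depends only on the family. We also use the standard fact that a
symmetric convex set $Z$ contains
\begin{equation}\label{eq:trivial}
  \ll1+\vol(Z)/\det\Lambda
\end{equation}
primitive vectors of $\Lambda$.

\begin{lemma}\label{lem:lattice}
Let $\Lambda\subseteq\RR^2$ be a lattice and $M,q\in\NN$. For each prime $p$, let
$\Lambda^{(p)}$ be a lattice with
$p\Lambda\subseteq\Lambda^{(p)}\subsetneq\Lambda$, equal to $p\Lambda$ if
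$p\nmid M$. Put $\Lambda^*:=\Lambda\smallsetminus\bigcup_p\Lambda^{(p)}$. Let
$g:\Lambda/q\Lambda\to[-1,1]$, and let $\langle g\rangle$ be its integral over
$\prod_p(\Lambda\otimes\ZZ_p\smallsetminus\Lambda^{(p)}\otimes\ZZ_p)$ for the
Haar probability measure of $\Lambda\otimes\widehat\ZZ$. If
$\Psi:\RR^2\to[0,1]$ belongs to a fixed semialgebraic family and is supported in
$|u|\leq R$, then
\begin{equation*}
  \sum_{u\in\Lambda^*}g(u)\Psi(u)=\frac{\langle g\rangle}{\det\Lambda}\int\Psi
  +O\bigl(q^2\tau(M)\,x\log(2+x)\bigr),\qquad x:=\frac{R}{\lambda_1(\Lambda)}.
\end{equation*}
\end{lemma}

\begin{proof}
The sum equals $\sum_d\mu(d)\sum_{0\neq u\in\Lambda_d}g(u)\Psi(u)$, where
$\Lambda_d:=\Lambda\cap\bigcap_{p\mid d}\Lambda^{(p)}$. Let
$x_d:=R/\lambda_1(\Lambda_d)$, so $x_d\leq x\gcd(d,M)/d$. If $x_d\geq1$, we
count the points of each coset of $q\Lambda_d$ in the sets $\{\Psi>r\}$ and
integrate over $0<r<1$. This gives the expected main term for the inner sum,
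with an error $O(q^2x_d)$. If $x_d<1$, the inner sum is empty and the expected
main term is $O(x_d^2)$. Summation over $d$ proves the lemma.
\end{proof}

For $b\in\NN$, let $\LL(b)$ be the set of the lattices $\ZZ y+b^2\ZZ^2$, where
$y$ is primitive and $b^2\mid F(y)$. There are $\varrho(b^2)$ of them, each of
determinant $b^2$. Every primitive $y$ with $b^2\mid F(y)$ lies in exactly one,
and $F/b^2$ takes integral values on each.

Since $F$ is separable, $|F(y)|\gg\norm y^2\min_{\theta'}|s-\theta't|$, with
$\theta'$ running over the real roots of $F(s,1)$. Hence, for $S,V>0$,
\begin{equation}\label{eq:cover}
  \parbox{0.8\linewidth}{the set of $y\in\RR^2$ with $S/2\leq\norm y\leq S$ and
  $|F(y)|\leq V$ is covered by at most three symmetric parallelograms of area
  $\ll V/S$.}
\end{equation}
In particular, the region $|F(y)|\leq V$ has area $\ll V^{2/3}$.

\section{Twisted conics}\label{sec:conics}

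Consider the nonzero $\alpha\in\OO_\Sigma$ for which $\alpha\OO_\Sigma$ is a
product of powers of degree one primes lying over distinct rational primes. Let
$\AAA$ be a system of representatives for them modulo squares of units. For
$\alpha\in\AAA$, let $a(\alpha)$ be the integer in
$N_{L/\QQ}(\alpha)\QQ^{\times2}$ that has the same valuations as
$N_{L/\QQ}(\alpha)$ outside $\Sigma$, and valuations at most $1$ in $\Sigma$. A
given integer $a$ arises from $\ll\tau(a)^2$ elements of $\AAA$.

Let $\TT(\alpha)$ be the set of $(y,a,b)\in\TT$ with $a=a(\alpha)$ and
$\nu(y)=\alpha\xi^2$ for some $\xi\in\OO_\Sigma$. We define
$\TT_p(\alpha)\subseteq\TT_p$ by the conditions $v_p(a)=v_p(a(\alpha))$ and
$\nu(y)=\alpha\xi^2$ with $\xi\in\OO_\Sigma\otimes\ZZ_p$. The last ring is $L_p$
if $p\in\Sigma$.

\begin{lemma}\label{lem:partition}
We have $\TT=\bigsqcup_{\alpha\in\AAA}\TT(\alpha)$. Every primitive $y$ with
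$\nu(y)=\alpha\xi^2$, $\xi\in\OO_\Sigma$, belongs to exactly one triple in
$\TT(\alpha)$. The same holds for $\TT_p(\alpha)$.
\end{lemma}

\begin{proof}
For $(y,a,b)\in\TT$ there is a unique factorization
$\nu(y)\OO_\Sigma=\aaa\mathfrak b^2$ with $\N\mathfrak b=b'$. Write
$\mathfrak b=\xi\OO_\Sigma$. Then $\nu(y)/\xi^2$ is well defined up to squares
of units, which gives the partition. Conversely, $\nu(y)=\alpha\xi^2$ implies
$F(y)=a(\alpha)b^2$ with $b\in\QQ_{>0}$. This $b$ is integral outside $\Sigma$
because $\xi$ is, and at $p\in\Sigma$ because $v_p(a(\alpha))\leq1$. The local
argument is identical.
\end{proof}

Let $\Delta:=\partial_sF(\theta,1)$ and $\ell(\eta):=\Tr_{L/\QQ}(\eta/\Delta)$.
This is the coefficient of $\theta^2$ in $\eta$, so $\ker\ell=\nu(\QQ^2)$. The
ternary form $\ell(\alpha\xi^2)$ defines a smooth conic $C_\alpha$. On the cone
$\widehat C_\alpha$ over it, $\nu(y)=\alpha\xi^2$ defines a quadratic map
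$\xi\mapsto y$. The relevant local densities are
\begin{equation*}
  W_\infty(\alpha):=2^{n_\infty}J\bigl(\Phi\cdot
  \mathbf 1_{\nu(y)\in\alpha L_\infty^{\times2}}\bigr),\qquad
  W_p(\alpha):=2^{n_p}\int_{\TT_p(\alpha)}f_p(at,b)\dd\mm_p.
\end{equation*}
Let $W(\alpha):=\prod_vW_v(\alpha)$, and let $W^+(\alpha)$ be its value for
$\Phi=f=1$. For a degree one prime $\ppp$ above $p\notin\Sigma$, put
$\ppp^\#:=p\ppp^{-1}$, and extend this notation multiplicatively. For
$\ppp\mid\alpha$ we define, in terms of quadratic residue symbols,
\begin{equation*}
  \chi_\alpha(\ppp):=\leg{\Delta}{\ppp}\leg{\alpha}{\ppp^\#}.
\end{equation*}
Finally, let $\lambda(\alpha)\in[1,\infty]$ be the least value of $\norm y$ for
$0\neq y\in\ZZ^2$, not necessarily primitive, with $\nu(y)=\alpha\xi^2$ and
$\xi\in\OO_\Sigma$.

\begin{prop}\label{prop:conic}
Let $\alpha\in\AAA$ and $a=a(\alpha)$.
\begin{enumerate}
\item[(i)] Let $p\notin\Sigma$ and $f_p=1$. If $p\nmid a$, then
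$W_p(\alpha)=1-p^{-2}$. If $\ppp^j\,\|\,\alpha$ with $\ppp\mid p$ and $j\geq1$,
then $W_p(\alpha)=(1+\chi_\alpha(\ppp))(1-1/p)p^{-j}$. If $j=1$, then
$C_\alpha(\QQ_p)\neq\emptyset$ if and only if $\chi_\alpha(\ppp)=1$. In
particular, $|W(\alpha)|\leq W^+(\alpha)\ll\tau(a)/|a|$.
\item[(ii)] For $S\geq1$ and a weight $f$ of level $q$,
\begin{equation*}
  \sum_{\substack{(y,a,b)\in\TT(\alpha)\\ \norm y\leq S}}\Phi(y)f(at,b)
  =\tfrac12W(\alpha)(|a|S)^{1/2}
  +O\Bigl(q^2\tau(a)^2\frac{S^{1/4}\log2S}{\lambda(\alpha)^{1/4}}\Bigr).
\end{equation*}
\item[(iii)] The number of terms in this sum is
\begin{equation*}
  \ll\min\{\tau(a),\ |a|W^+(\alpha)\log\log(3|a|)\}\cdot
  \bigl(1+(S/|a|)^{1/2}\bigr).
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varpi_\alpha$ be the Leray form on $\widehat C_\alpha$ for the basis
$1,\theta,\theta^2$. The map $\xi\mapsto\alpha\xi^2$ on $L_v^\times$ is
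$2^{n_v}$-to-one and has Jacobian $N_{L/\QQ}(2\alpha\xi)$. Hence
\begin{equation}\label{eq:leray}
  |\varpi_\alpha|_v=|8|_v^{-1}|N_{L/\QQ}(\alpha)|_v^{-1/2}|F(y)|_v^{-1/2}\dd y,
\end{equation}
and $|F(y)|_p^{-1/2}\dd y=|a|_p^{-1/2}\dd\mm_p$ on $\TT_p(\alpha)$. Let
$\Xi_p$ be the set of $\xi\in\OO_\Sigma\otimes\ZZ_p$ on $\widehat C_\alpha$ for
which $y$ is primitive. In the situation of (i), $W_p(\alpha)$ is therefore
$|a|_p$ times the measure of $\Xi_p$.

Let $p\notin\Sigma$. If $p\nmid a$, the ternary form is similar over $\ZZ_p$ to
$x_1x_2-x_0^2$, and $\Xi_p$ is the set of its primitive zeros. It has measure
$1-p^{-2}$, and consists of the unit multiples of $(u_1u_2,u_1^2,u_2^2)$ with
$u=(u_1,u_2)$ primitive.

If $\ppp^j\,\|\,\alpha$, write $\ZZ_p[\theta]=\ZZ_p\times R$, where the first
factor corresponds to $\ppp$. The form becomes $\varepsilon p^jx_0^2+q'(x')$ with
a unit $\varepsilon$ and $q'(x')=\Tr_{R/\ZZ_p}(\alpha x'^2/\Delta)$. The vector
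$y$ is primitive if and only if $x'$ is. Let $\theta_1,\theta_2,\theta_3$ be the
roots of $F(s,1)$, with $\theta_1$ corresponding to $\ppp$. Up to squares,
\begin{equation*}
  -\det q'=-\frac{N_{R/\ZZ_p}(\alpha)(\theta_2-\theta_3)^2}
  {\partial_sF(\theta_2,1)\,\partial_sF(\theta_3,1)}
  =\frac{N_{R/\ZZ_p}(\alpha)}{\partial_sF(\theta_1,1)}.
\end{equation*}
So $q'$ is isotropic if and only if $\chi_\alpha(\ppp)=1$. If it is not, then
$\Xi_p=\emptyset$, and for $j=1$ also $C_\alpha(\QQ_p)=\emptyset$. If it is, the
form is similar to $x_1x_2-p^jx_0^2$. Then $\Xi_p$ has two parts of measure
$1-1/p$, according to which of $x_1,x_2$ is a unit. The first consists of the
unit multiples of $(u_1u_2,u_1^2,p^ju_2^2)$ with $u_1\in\ZZ_p^\times$,
$u_2\in\ZZ_p$, and the second is symmetric to it. This proves (i).

If $C_\alpha(\QQ)=\emptyset$, then $W(\alpha)=0$ by the Hasse--Minkowski
theorem, and (ii), (iii) are trivial. Otherwise, choose a quadratic map
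$\phi:\QQ^2\to\widehat C_\alpha$ inducing an isomorphism $\PP^1\to C_\alpha$.
Each $\Xi_p$ is a disjoint union of \emph{local pieces}
\begin{equation*}
  \ZZ_p^\times c_p\,\phi(\Lambda_p\smallsetminus\Lambda_p'),
\end{equation*}
where $c_p\in\QQ_p^\times$ and $p\Lambda_p\subseteq\Lambda_p'\subsetneq\Lambda_p$
are lattices in $\QQ_p^2$, such that every $\xi\in c_p\phi(\Lambda_p)$ lies in
$\OO_\Sigma\otimes\ZZ_p$ and has $y\in\ZZ_p^2$. For $p\notin\Sigma$ we have just
seen this, because two parameterizations of a conic differ by a linear
substitution and a scalar. There is one piece, with $\Lambda_p'=p\Lambda_p$, if
$p\nmid a$, and there are none or two if $p\mid a$. For almost all $p$ we can
take $c_p=1$ and $\Lambda_p=\ZZ_p^2$. For $p\in\Sigma$, we partition the compact
open image of $\Xi_p$ in $\PP^1(\QQ_p)$ into small discs. Only $O(1)$ discs are
needed, since the situation depends, up to isomorphism, only on the class of
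$\alpha$ in the finite group $L_p^\times/L_p^{\times2}$.

A \emph{piece} is a choice of a local piece for every $p$. There are
$\ll\tau(a)$ of them. Fix one, let $\Lambda:=\QQ^2\cap\bigcap_p\Lambda_p$, and let
$c\in\QQ_{>0}$ have the same valuations as the $c_p$. The rational vectors in the
piece are the $\pm c\phi(u)$ with $u\in\Lambda$ and $u\notin\Lambda_p'$ for all
$p$. This set of $u$ has the form $\Lambda^*$ of Lemma~\ref{lem:lattice}, with
$\tau(M)\ll\tau(a)$. It maps two-to-one onto the corresponding triples of
$\TT(\alpha)$.

The coordinates of $y(u)$ are quartic forms, and $F(y(u))=ab(u)^2$ with a sextic
form $b(u)$. These forms take integral values on $\Lambda$. Hence
$f(at(u),b(u))$ is periodic modulo $720q\Lambda$. After a linear substitution
over $\RR$, the map $u\mapsto y(u)$ depends only on the signs of $\alpha$. In
these coordinates, $\norm{y(u)}\asymp|u|^4$, so
$\lambda_1(\Lambda)\gg\lambda(\alpha)^{1/4}$. Lemma~\ref{lem:lattice} with
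$R\asymp S^{1/4}$ now gives the error term in (ii).

The main term for the number of $u$ is an adelic integral with respect to
$\mathrm du$. The pullback of $\varpi_\alpha$ under $c\phi$ has no zeros or poles
outside the origin, so it is $\gamma\dd u$ with $\gamma\in\QQ^\times$. Since
$[\ZZ_p^\times:\ZZ_p^{\times2}]=2/|2|_p$, the integral of a
$\ZZ_p^\times$-invariant function over a local piece is $|\gamma/2|_p$ times the
corresponding integral over $u$. At the real place the factor is $|\gamma|$. The
product of these factors is $2$. Thus the main term for the triples is one
quarter of the adelic integral with respect to $\varpi_\alpha$. We sum over the
pieces and use \eqref{eq:leray}, \eqref{eq:polar} and the product formula. The
result is $\frac14\cdot2W_\infty(\alpha)S^{1/2}\cdot
|a|^{1/2}\prod_pW_p(\alpha)$, as claimed in (ii).

Now let $\Phi=f=1$. By the local computations, each piece contributes
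$\asymp|a|^{-1}\prod_{p\mid a}(1-1/p)$ to $W^+(\alpha)$. So the number of pieces
is bounded by a constant times the minimum in (iii). Moreover,
$\langle1\rangle\asymp\prod_{p\mid a}(1-1/p)$, and comparing the two expressions
for the main term gives $\det\Lambda\asymp|a|^{1/2}$. Part (iii) follows from
\eqref{eq:trivial}.
\end{proof}

\section{Summation over the twists}\label{sec:twists}

Let $\Sigma'\supseteq\Sigma$ be a finite set of primes with product $M$. Let
$\mathcal U$ be the group of $\Sigma'$-units of $L$ modulo squares, and put
\begin{equation*}
  G:=\prod_{v\in\Sigma'\cup\{\infty\}}L_v^\times/L_v^{\times2},\qquad
  n:=\sum_{v\in\Sigma'\cup\{\infty\}}n_v.
\end{equation*}
Then $|\mathcal U|=2^n$ and $|G|=4^n\ll M^C$. We choose generators $\pi_\aaa$ of
the nonzero ideals $\aaa$ of $\OO_\Sigma$, multiplicatively in $\aaa$. Put
$\gamma(\aaa):=\prod_{p\mid\N\aaa}p/(p+1)$ if $\N\aaa$ is squarefree and prime to
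$M$, and $\gamma(\aaa):=0$ otherwise.

\begin{lemma}\label{lem:spin}
Let $V:G\to[-1,1]$ be supported on the classes of those $\alpha$ for which
$C_\alpha$ has points at all places in $\Sigma'\cup\{\infty\}$. For $Y\geq1$,
\begin{equation*}
  \sum_{\N\aaa\leq Y}\gamma(\aaa)\sum_{u\in\mathcal U}V(u\pi_\aaa)
  \prod_{\ppp\mid\aaa}(1+\chi_{u\pi_\aaa}(\ppp))
  =2^{1-n}\sum_{c\in G}V(c)\sum_{\N\aaa\leq Y}\gamma(\aaa)+O(M^CY^{1-\delta}).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\alpha=u\pi_\aaa$ with $\gamma(\aaa)V(\alpha)\neq0$ and $\aaa\neq(1)$. A
conic fails to have points at an even number of places. By the local analysis in
Proposition~\ref{prop:conic}, (i), this means that
$\prod_{\ppp\mid\aaa}\chi_\alpha(\ppp)=1$. Complementary divisors therefore
contribute equally when we expand the product, and
\begin{equation*}
  \prod_{\ppp\mid\aaa}(1+\chi_\alpha(\ppp))
  =2\sum_{\substack{\ddd\eee=\aaa\\ \N\ddd<\N\eee}}
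  \leg{\Delta}{\ddd}\leg{\pi_\ddd}{\ddd^\#}\leg{u\pi_\eee}{\ddd^\#}.
\end{equation*}
Write $V=\sum_\psi\widehat V(\psi)\psi$ in terms of the characters of $G$. The
sum over $u$ vanishes unless $e\mapsto\psi(e)(e/\ddd^\#)$ is trivial on
$\mathcal U$. In that case
\begin{equation*}
  \eta_{\psi,\ddd}(\eee):=\psi(\pi_\eee)\leg{\pi_\eee}{\ddd^\#}
\end{equation*}
does not depend on the choice of generator. It is a narrow ray class character
modulo $4M\N\ddd$, which we extend by zero. By weak approximation, it is
principal only for $\psi=1$, $\ddd=(1)$, and
$\eta_{\psi,\ddd}\eta_{\psi,\ddd'}$ is principal only for $\ddd=\ddd'$. Up to
$O(M^C)$, the sum in the lemma is
\begin{equation}\label{eq:expanded}
  2^{n+1}\sum_\psi\widehat V(\psi)\sum_\ddd\pm\gamma(\ddd)
  \sum_{\N\ddd<\N\eee\leq Y/\N\ddd}\gamma(\eee)\eta_{\psi,\ddd}(\eee).
\end{equation}
Here $\ddd$ is restricted as above, and the sign depends only on $\psi$ and
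$\ddd$. The term $\psi=1$, $\ddd=(1)$ gives the main term.

By Landau's generalization of the P\'olya--Vinogradov inequality \cite{Lan}, a
non-principal narrow ray class character $\eta$ modulo $r\in\NN$ satisfies
\begin{equation}\label{eq:landau}
  \sum_{\N\eee\leq E}\eta(\eee)\ll r^CE^{3/4}.
\end{equation}
The same bound holds for $\gamma\eta$, whose Dirichlet series is $L(s,\eta)$
times a series that converges absolutely at $s=3/4$, uniformly in $\eta$ and $M$.
Hence, for a small constant $\delta_1>0$, the remaining terms of
\eqref{eq:expanded} with $\N\ddd\leq Y^{\delta_1}$ contribute
$\ll M^CY^{1-\delta}$.

Now fix $\psi$ and consider $D<\N\ddd\leq2D$, with $Y^{\delta_1}\leq D\leq
Y^{1/2}$. Put $E:=Y/D\geq D$. We detect the interval for $\N\eee$ by a Fourier
integral, at the cost of a factor $\log2Y$. It remains to bound
\begin{equation*}
  \mathcal B:=\sum_{\ddd}\Bigl|\sum_{\N\eee\leq E}\beta_\eee\,
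  \eta_{\psi,\ddd}(\eee)\Bigr|
\end{equation*}
for arbitrary $|\beta_\eee|\leq1$. For $j\in\NN$, H\"older's inequality and
complete multiplicativity give
\begin{equation*}
  \mathcal B^j\ll_jD^{j-1}\sum_{\N\mathfrak f\leq E^j}\beta'_{\mathfrak f}
  \Bigl|\sum_\ddd\varepsilon_\ddd\,\eta_{\psi,\ddd}(\mathfrak f)\Bigr|,
\end{equation*}
with $|\varepsilon_\ddd|=1$ and $0\leq\beta'_{\mathfrak f}\ll_jE^\epsilon$. By the
Cauchy--Schwarz inequality and \eqref{eq:landau},
\begin{equation*}
  \mathcal B^j\ll_jD^{j-1}E^{j/2+\epsilon}
  \bigl(DE^j+(MD)^CE^{3j/4}\bigr)^{1/2},
\end{equation*}
where $C$ does not depend on $j$. For a fixed $j\geq4C$ we obtain
$\mathcal B\ll M^CY^{1+\epsilon}D^{-1/(2j)}$. Summation over $\psi$ and over
dyadic $D$ completes the proof.
\end{proof}

\begin{prop}\label{prop:mean}
For $A\geq1/2$ and a weight $f$ of level $q$,
\begin{equation*}
  \sum_{\substack{\alpha\in\AAA\\ A<|a(\alpha)|\leq2A}}W(\alpha)
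  =2J(\Phi)I(f)\log2+O(q^CA^{-\delta}).
\end{equation*}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:euler}, it suffices to compare the sum with
$2J(\Phi)\sum_{A<a\leq2A}\iota(a)$. Write $|a(\alpha)|$, or $a$, as $a_1a_2$,
where $a_2$ collects the exact prime powers $p^j$ with $j\geq2$, $p\mid q$ or
$p\in\Sigma$. The sum of $a_2^{-2/3}$ over all possible $a_2$ is $\ll q$. On both
sides, each value of $a$ contributes $\ll A^{-1+\epsilon}$. So for any fixed
$\delta_2>0$, the terms with $a_2>A^{\delta_2}$ contribute
$\ll qA^{\epsilon-\delta_2/3}$.

Fix $a_2\leq A^{\delta_2}$ and let $\Sigma':=\Sigma\cup\{p\mid qa_2\}$. For
$c=(c_v)\in G$, put
\begin{equation*}
  V(c):=2^nJ\bigl(\Phi\cdot\mathbf 1_{\nu(y)\in c_\infty}\bigr)
  \prod_{p\in\Sigma'}\int_{v_p(a)=v_p(a_2),\ \nu(y)\in c_p}f_p(at,b)\dd\mm_p.
\end{equation*}
Then $V\ll M^C$, it has the support required in Lemma~\ref{lem:spin}, and
\begin{equation*}
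  \sum_{c\in G}V(c)=2^nJ(\Phi)\prod_{p\in\Sigma'}I_p^{(v_p(a_2))}.
\end{equation*}
Let $\aaa$ be the part of $\alpha\OO_\Sigma$ prime to $\Sigma'$, so
$\N\aaa=a_1$. The square class of $\alpha$ is that of $u\pi_\aaa$ for a unique
$u\in\mathcal U$. Given $\aaa$ and $u$, a point of the domain of integration in
$V(u\pi_\aaa)$ determines the factor of $\alpha\OO_\Sigma$ above each
$p\in\Sigma'\smallsetminus\Sigma$, and hence determines $\alpha$. So the sets
$\prod_{p\in\Sigma'}\TT_p(\alpha)$ partition this domain. By
Proposition~\ref{prop:conic}, (i), the sum of the corresponding $W(\alpha)$ is
\begin{equation*}
  V(u\pi_\aaa)\frac{\gamma(\aaa)}{\N\aaa}
  \prod_{\ppp\mid\aaa}(1+\chi_{u\pi_\aaa}(\ppp))\prod_{p\notin\Sigma'}(1-p^{-2}).
\end{equation*}
Lemma~\ref{lem:spin}, partial summation and \eqref{eq:local_slices} show that
the sum over $u$ and $\aaa$ is
\begin{equation*}
  2J(\Phi)\sum_{a_1}\iota(a_1a_2)+O\bigl((qa_2)^C(A/a_2)^{-\delta}\bigr).
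\end{equation*}
We sum this over $a_2$ and take $\delta_2$ small enough.
\end{proof}

\section{Short vectors}\label{sec:short}

Each of our two descriptions of $\TT$ gives an upper bound in its own range.

\begin{lemma}\label{lem:upper}
Let $S\geq1$, and consider the triples in $\TT$ with $\norm y\leq S$.
\begin{enumerate}
\item[(i)] If $S\leq A$, then $\ll(SA)^{1/2}\log2S$ of them have $|a|\asymp A$.
\item[(ii)] If $S\ll P$, then $\ll S^2P^{-1}(\log2S)^C$ of them have $b\geq P$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $b\ll P:=(S^3/A)^{1/2}$. By \eqref{eq:cover}, for fixed $b$ the
vector $y$ lies in a union of $O(\log2S)$ symmetric convex sets of total area
$\ll(Ab^2)^{2/3}$. By \eqref{eq:trivial}, the number of triples is
\begin{equation*}
  \ll\sum_{b\ll P}\varrho(b^2)\bigl((A/b)^{2/3}+\log2S\bigr)
  \ll A^{2/3}P^{1/3}+P\log2S\ll(SA)^{1/2}\log2S.
\end{equation*}
In (ii) we have $|a|\ll A:=S^3/P^2$. Proposition~\ref{prop:conic}, (iii), bounds
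the number of triples by $\ll(A+(SA)^{1/2})(\log2S)^C$, which suffices.
\end{proof}

We now use each bound to control the lattices of the opposite range.

\begin{lemma}\label{lem:short}
For $A,P\geq1/2$,
\begin{align}
  \sum_{P<b\leq2P}\ \sum_{\Lambda\in\LL(b)}\frac{\tau(b)}{\lambda_1(\Lambda)}
  &\ll(\log6P)^C,\label{eq:short_b}\\
  \sum_{\substack{\alpha\in\AAA\\ A<|a(\alpha)|\leq2A}}
  \frac{\tau(a(\alpha))^2}{\lambda(\alpha)^{1/4}}
  &\ll A^{3/4}(\log6A)^C.\label{eq:short_a}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{eq:short_b} we have $1\leq\lambda_1(\Lambda)\ll P$. For $S\ll P$, we
count the lattices with $\lambda_1(\Lambda)\leq S$. Write a shortest vector as
$dy_0$, with $y_0$ primitive in $\ZZ^2$. Then $d$ is the order of $y_0$ in the
cyclic group $\ZZ^2/\Lambda$. Hence $d\mid b^2$ and $b^2/d$ divides $F(y_0)$.
The data $y_0,b,d$ determine $\Lambda\otimes\ZZ_p$ for $p\nmid d$, so they leave
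$\ll\tau(d)^2$ choices for $\Lambda$.

Let $d_1\leq d$ be least with $d\mid d_1^2$. Then $b_0:=b/d_1$ is an integer with
$b_0^2\mid F(y_0)$. Enlarging $b_0$ at the primes of $\Sigma$ gives a triple in
$\TT$, which arises from $\ll(\log6P)^{|\Sigma|}$ values of $b_0$. We apply
Lemma~\ref{lem:upper}, (ii), to $S/d$ and $P/d_1$. The number of lattices is
\begin{equation*}
  \ll(\log6P)^C\sum_{d\leq S}\tau(d)^2\frac{S^2d_1}{d^2P}
  \ll\frac{S^2}{P}(\log6P)^C.
\end{equation*}
Thus $\sum\lambda_1(\Lambda)^{-2}\ll P^{-1}(\log6P)^C$, and \eqref{eq:short_b}
follows from the Cauchy--Schwarz inequality.

For \eqref{eq:short_a}, we count the $\alpha$ with $\lambda(\alpha)\leq S$, where
$S\leq A$. Write $d\nu(y_0)=\alpha\xi^2$, with $\xi\in\OO_\Sigma$, $y_0$
primitive and $\norm{y_0}\leq S/d$. Let $p\notin\Sigma$. The primes above $p$
that do not divide $\alpha$ have total degree at least $2$, so one of them does
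not divide $\nu(y_0)$ either. Hence $v_p(d)$ is even. Put $j:=v_p(a(\alpha))$.
Then
\begin{equation*}
  j\equiv v_p(F(y_0))\pmod 2,\qquad j\leq v_p(F(y_0))+v_p(d).
\end{equation*}
So there is a triple $(y_0,a_0,b_0)\in\TT$ with
$v_p(a_0)=\min\{j,v_p(F(y_0))\}$ for all $p\notin\Sigma$. Outside $\Sigma$, the
quotient $a(\alpha)/a_0$ is a divisor $e$ of $d$, and $|a_0|\asymp A/e$.

The data $y_0,a_0,d,e$ determine the square class of $\alpha$. They also
determine $\alpha\OO_\Sigma$, up to three choices above each $p\mid d$. We apply
Lemma~\ref{lem:upper}, (i), to $S/d\leq A/e$. The number of $\alpha$ is
\begin{equation*}
  \ll(SA)^{1/2}\log6A\sum_{d\leq S}\frac{\tau(d)^3}{d^{1/2}}
  \ll(SA)^{1/2}(\log6A)^C,
\end{equation*}
because $d$ runs only over integers that are squares outside $\Sigma$. There are
$\ll A(\log6A)^C$ elements $\alpha$ in all. Hence
$\sum\lambda(\alpha)^{-1/2}\ll A^{1/2}(\log6A)^C$, and the Cauchy--Schwarz
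inequality gives \eqref{eq:short_a}.
\end{proof}

\section{Completion of the first summation}\label{sec:first}

We prove Theorem~\ref{thm:base}. For $Z\geq1/2$, put
\begin{equation*}
  \mathcal E(Z):=T\min\bigl\{\log\log T,\
  (q\log T)^C\bigl(Z^{-\delta}+(Z/T)^\delta\bigr)\bigr\}.
\end{equation*}
The sum of $\mathcal E(Z)$ over a dyadic sequence with $1/2\leq Z\ll T$ is
$\ll T\log\log T\cdot\log(q\log T)$.

\subsection{Large square factors}
First consider the triples with $A<|a|\leq2A$, where $1/2\leq A\leq T/2$. We use
Lemma~\ref{lem:partition} and Proposition~\ref{prop:conic}, (ii), with
$S=T^2/|a|$. By \eqref{eq:short_a} and Proposition~\ref{prop:mean}, these
triples contribute
\begin{equation*}
  \frac T2\sum_\alpha W(\alpha)+O\bigl(q^2(TA)^{1/2}(\log T)^C\bigr)
  =J(\Phi)I(f)T\log2+O\bigl(T(q\log T)^C(A^{-\delta}+(A/T)^{1/2})\bigr).
\end{equation*}
By Proposition~\ref{prop:conic}, (iii), their number is
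$\ll T\log\log T\sum_\alpha W^+(\alpha)\ll T\log\log T$. The error is therefore
$O(\mathcal E(A))$. Summing over dyadic $A$, the triples with $|a|\leq T$
contribute $J(\Phi)I(f)T\log T$, with an admissible error.

\subsection{Small square factors}
The triples with $|a|>T$ and $h\leq T$ are those for which $y$ lies in
\begin{equation*}
  \mathcal R_b:=\{y\in\RR^2\mid Tb^2<|F(y)|\leq T^2b^2/\norm y\}.
\end{equation*}
Here $\norm y<T$, and $\mathcal R_b$ is empty unless $b\ll T$. Let $P<b\leq2P$.
For any $R>0$, the part of $\mathcal R_b$ with $\norm y>R$ has area
$\ll(Tb/R)^2$, by \eqref{eq:cover}. By \eqref{eq:trivial}, it contains
\begin{equation}\label{eq:cusp}
  \ll(T/R)^2+\log(2+T/R)
\end{equation}
primitive vectors of each $\Lambda\in\LL(b)$. Take $R=(TP)^{1/2}$, and apply
\eqref{eq:trivial} to the square $\norm y\leq R$ as well. This shows that there
are $\ll T$ triples with $P<b\leq2P$.

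Now let $P\leq T$ and $R:=T^{3/4}P^{1/4}$. By \eqref{eq:cusp}, only
$\ll(TP)^{1/2}$ of these triples have $\norm y>R$. We count the others with
Lemma~\ref{lem:lattice}, taking $\Lambda^{(p)}=\Lambda\cap p\ZZ^2$ and $M=b$.
The weight $f(tF(y)/b^2,b)$ and the conditions at $\Sigma$ are periodic modulo
$q'\Lambda$ for some $q'\ll q$. By \eqref{eq:short_b}, the error terms add up to
$O(q^2R(\log T)^C)$.

The sum of $\langle g\rangle/\det\Lambda$ over $\Lambda\in\LL(b)$ is
$\kappa(b)/b$, since $f$ is invariant under squares of units. By
\eqref{eq:polar}, the integral of $\Phi$ over the part of $\mathcal R_b$ with
$\norm y\leq R$ is
\begin{equation*}
  \tfrac12J(\Phi)Tb+O\bigl((Tb/R)^2+(Tb^2)^{2/3}\bigr)
  =Tb\bigl(\tfrac12J(\Phi)+O((P/T)^{1/3})\bigr).
\end{equation*}
By Lemma~\ref{lem:euler}, applied to $f$ and to the weight $1$, the range
$P<b\leq2P$ contributes $\frac12J(\Phi)I(f)T\log2+O(\mathcal E(P))$. This also
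holds for $T<P\ll T$. Summing over dyadic $P$, the triples with $|a|>T$
contribute $\frac12J(\Phi)I(f)T\log T$, with an admissible error. This completes
the proof of Theorem~\ref{thm:base}.

\section{The remaining summations}\label{sec:remaining}

Define $\sigma_\infty$ by $\vol\{Q\leq n\}=\int_0^n\sigma_\infty u^{m/2-1}\dd u$.
Let $\sigma_p(n)$ be the density at $n$ of the image of the Haar measure of
$\ZZ_p^m$ under $Q$, and $\SSS(n):=\prod_p\sigma_p(n)$, with the primes in
increasing order. For $n\in\NN$,
\begin{equation}\label{eq:siegel}
  r_Q(n)=\sigma_\infty n^{m/2-1}\SSS(n)+O(n^{(m-1)/4+\epsilon})
\end{equation}
if $m\geq4$, by \cite[Theorem 4]{HB96}. For $m=3$, Siegel's formula \cite{Sie}
and our hypothesis on the genus give \eqref{eq:siegel} without error term.

We recall the usual consequences of the evaluation of Gauss sums. We have
$\sigma_p(n)=1+\sum_{j\geq1}A_{p^j}(n)$, where $A_{p^j}$ is periodic modulo
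$p^j$, is invariant under squares of units, and is
$\ll\min\{p^{-1},p^{-j/2}\}$. For $p\notin\Sigma$ the implied constant is $1$,
so $\sigma_p(n)\geq1/2$. If moreover $p\nmid n$, then
\begin{equation}\label{eq:sigma}
  \sigma_p(n)=1+\chi_n(p)/p+O(p^{-2}).
\end{equation}
Here $\chi_n$ is the character of $\QQ(\sqrt{-n\det Q})$ if $m=3$, and
$\chi_n:=0$ if $m\geq4$.

The summation over $k$ in Lemma~\ref{lem:param} will produce the mean value
\begin{equation*}
  \MM(n,b):=\prod_p\MM_p(n,b),\qquad \MM_p(n,b):=\int\sigma_p(nk^2)\dd k,
\end{equation*}
where $k$ runs over $\ZZ_p^\times$ if $p\mid b'$, and over $\ZZ_p$ otherwise. Its
error term involves $\SSS'(n):=\prod_{p\notin\Sigma}\sigma_p(n)$. For
$p\notin\Sigma$ we have $\MM_p=1+O(1/p)$, and $\MM_p$ satisfies \eqref{eq:sigma}
if $p\nmid nb$. The part of $\TT_p$ with $p\mid tF(y)$ has measure $O(1/p)$, and
Hasse's bound applies to the sum of $(tF(s,t)/p)$ over $\PP^1(\mathbb F_p)$.
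Hence
\begin{equation}\label{eq:hasse}
  I_p(\MM)=I_p(1)+O(p^{-3/2}).
\end{equation}
In particular, the product $I(\MM)$ converges absolutely. From now on, let
\begin{equation*}
  \Phi(y):=(t/\norm y)^{m/2-1}\text{ if }t>0\text{ and }F(y)>0,\qquad
  \Phi(y):=0\text{ otherwise},
\end{equation*}
and let all sums over triples be restricted to $a,t>0$.

\begin{lemma}\label{lem:weighted}
For $T\geq16$,
\begin{align*}
  \sum_{h\leq T}\Phi(y)\MM(at,b)
  &=\tfrac32J(\Phi)I(\MM)\,T\log T+O\bigl(T(\log\log T)^C\bigr),\\
  \sum_{h\leq T}\SSS'(at)&\ll T\log T(\log\log T)^C.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $T$ is large. We have $at\leq T^2$ and $b\ll T^3$. We use a
standard consequence of zero-density estimates (see \cite[\S2]{GS}). For every
$\eta>0$ there is $C_0\geq2$ such that all but $O(Y^\eta)$ primitive characters
$\chi$ of conductor at most $Y$ satisfy
$\sum_{p>(\log Y)^{C_0}}\chi(p)/p\ll1/\log Y$. We take $\eta=1/10$ and a suitable
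$Y\asymp T^2$, and put $p_0:=(\log Y)^{C_0}$. For $m=3$, call a triple
exceptional if $\chi_{at}$ is one of the $O(T^{1/5})$ excluded characters.

We claim that $\ll T^{1/2+\epsilon}$ triples have $at$ in a given square class
$d\QQ^{\times2}$, with $d$ squarefree. As $t$ is prime to $F(y)$, we have
$t=d_1e^2$ with $d_1\mid d$, and the squarefree part of $a$ is $d/d_1$. This
leaves $O(T^\epsilon)$ possibilities for $d_1$ and for the square class of
$\nu(y)$. Represent this class by an algebraic integer $\alpha$ whose conjugates
have comparable size and whose ideal is squarefree up to a bounded factor. Then
$\nu(y)=\alpha\xi^2$, where $\xi$ has bounded denominator and conjugates $\ll T$.
So $(\xi:e)\in\PP^3(\QQ)$ has height $\ll T$, and it determines $y$. It lies on
the curve $\ell(\alpha\xi^2)=0$, $t(\xi)=d_1e^2$. This is a double cover of
$C_\alpha$ branched at four distinct points, hence an irreducible quartic. By
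\cite[Theorem 5]{HB02}, such a curve has $O(T^{1/2+\epsilon})$ points of height
$\ll T$, uniformly. There are $O(T^\epsilon)$ values of $b$ for each $y$, which
proves the claim. Since $\MM,\SSS'\ll T^\epsilon$, the exceptional triples
contribute $O(T^{4/5})$ to both sums.

For all other triples, and for all triples if $m\geq4$, the factors with $p>p_0$
in $\MM$ and in $\SSS'$ have product $1+O(1/\log T)$. The factors with
$p\leq p_0$ always have product $\ll(\log\log T)^C$. By Theorem~\ref{thm:base},
there are $\ll T\log T$ triples. This proves the second estimate, and it allows
us to replace $\MM$ by $\prod_{p\leq p_0}\MM_p$ in the first.

Integrating the expansion of $\sigma_p$ over $k$ gives
$\MM_p=1+\sum_{j\geq1}c_{p^j}f^{(p^j)}$, where $f^{(p^j)}$ is a weight of level
$p^j$ and $0\leq c_{p^j}\ll\min\{p^{-1},p^{-j/2}\}$. Hence
\begin{equation*}
  \prod_{p\leq p_0}\MM_p=\sum_qc_qf^{(q)},\qquad
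  \sum_qc_qq^{1/\log p_0}\ll(\log p_0)^C,
\end{equation*}
where $q$ runs over the integers without prime factors larger than $p_0$, and
$f^{(q)}$ is a weight of level $q$. The $c_q$ with $q>p_0^{2\log\log T}$ add up
to $O(1/\log T)$. For the other $q$ we have $\log q\ll(\log\log T)^2$, and we
apply Theorem~\ref{thm:base} to each $f^{(q)}$. By \eqref{eq:hasse}, the resulting
constant $\sum c_qI(f^{(q)})$ is $I(\MM)+O(1/\log T)$.
\end{proof}

It remains to sum over $k$. Let $T$ be large and
$\vartheta:=1-1/\log\log T$. For a fixed triple with $h\leq T$, put $n:=at$ and
write
\begin{equation*}
  \SSS(nk^2)\mathbf 1_{\gcd(k,b')=1}=\sum_{d\mid k}g(d).
\end{equation*}
Then $g(d)$ is a product of local factors, equal to $\sigma_p(n)$ for $p\nmid d$.
For $p^i\,\|\,d$ with $i\geq1$, the factor is $O(1)$ if $p\in\Sigma$, and
$O(1/p)$ if $p\notin\Sigma$ and $p\nmid b$. If $p\mid b'$, it is $-\sigma_p(n)$
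for $i=1$ and $0$ for $i\geq2$. Thus $\sum g(d)/d=\MM(n,b)$, and
\begin{equation*}
  \sum_d\frac{|g(d)|}{d^\vartheta}
  \ll\SSS'(n)\prod_{p\mid b}(1+p^{-\vartheta})\ll\SSS'(n)(\log\log T)^C.
\end{equation*}
For $K\geq1$ we deduce that
\begin{equation*}
  \sum_{\substack{k\leq K\\ \gcd(k,b')=1}}k^{m-2}\SSS(nk^2)
  =\frac{\MM(n,b)}{m-1}K^{m-1}
  +O\bigl(K^{m-2+\vartheta}\SSS'(n)(\log\log T)^C\bigr).
\end{equation*}

We insert \eqref{eq:siegel} into the definition of $N^*(T)$, which has
$\ll T(\log T)^2$ terms. For $m\geq4$, the error terms of \eqref{eq:siegel} add
up to $O(T^{(m+1)/2+\epsilon})=O(T^{m-1})$. Since
$(at)^{m/2-1}=h^{m-2}\Phi(y)$, the choice $K=T/h$ gives
\begin{equation*}
  N^*(T)=\frac{\sigma_\infty T^{m-1}}{m-1}\sum_{h\leq T}\frac{\Phi(y)\MM(at,b)}{h}
  +O\Bigl(T^{m-1}+T^{m-2+\vartheta}(\log\log T)^C
  \sum_{h\leq T}\frac{\SSS'(at)}{h^\vartheta}\Bigr).
\end{equation*}
By Lemma~\ref{lem:weighted} and partial summation,
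\begin{equation*}
  N^*(T)=\frac{3\sigma_\infty J(\Phi)I(\MM)}{4(m-1)}T^{m-1}(\log T)^2
  +O\bigl(T^{m-1}\log T(\log\log T)^C\bigr).
\end{equation*}
Lemma~\ref{lem:param}, with $B=T^{m-1}$, now yields the asymptotic formula of
Theorem~\ref{thm:main} with the leading constant
\begin{equation}\label{eq:c_found}
  \frac{3\sigma_\infty J(\Phi)I(\MM)}{4(m-1)^3\zeta(m-1)}.
\end{equation}

\section{The leading constant}\label{sec:constant}

We first show that \eqref{eq:c_found} equals \eqref{eq:c}. Pushing forward along
$(\xx,z,w)\mapsto(z,n)=(z,Q(\xx))$, we find
\begin{equation*}
  \omega_\infty=\frac{m-1}{2}\int_{\norm y\leq1}
  \frac{\sigma_\infty\Phi(y)\norm y^{m/2-1}}{|F(y)|^{1/2}}\dd y
  =\sigma_\infty J(\Phi)
\end{equation*}
and
\begin{equation*}
  \int_{\widehat X(\ZZ_p)}|\varpi|_p
  =\frac{2}{|2|_p}\int_{\substack{(z,n)\in\ZZ_p^2\\ F(z,n)\in\QQ_p^{\times2}}}
  \frac{\sigma_p(n)\dd z\dd n}{|F(z,n)|_p^{1/2}}.
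\end{equation*}
We make the substitutions of Lemma~\ref{lem:param} locally. Writing $(z,n)=gy$
with $y$ primitive replaces $\mathrm dz\dd n$ by $(1-1/p)^{-1}|g|_p\dd g\dd y$.
Writing $g=ak^2$, with $(y,a,b)\in\TT_p$ and $k$ as in the definition of $\MM_p$,
replaces $\mathrm dg$ by $\frac12|2ak|_p\dd k$. As
$|F(z,n)|_p^{1/2}=|a^2k^3b|_p$, we obtain
\begin{equation*}
  \Bigl(1-\frac1p\Bigr)\int_{\widehat X(\ZZ_p)}|\varpi|_p=I_p(\MM),
  \quad\text{that is,}\quad
  \Bigl(1-\frac1p\Bigr)^2\omega_p=(1-p^{1-m})I_p(\MM).
\end{equation*}
This proves the equality. The product converges absolutely, and all factors are
positive because $(0:\dots:0:1:1)$ is a smooth rational point of $X$.

It remains to identify \eqref{eq:c} with Peyre's constant
$\alpha(\tX)\beta(\tX)\tau_H(\tX)$. On a chart $x_i=1$, the map $(z,Q,w)$ from
$X$ to the surface $w^2=F(z,n)$ is smooth near the singular locus of $X$. That
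surface has a $\Dfour$-singularity. The pullbacks of its minimal resolution glue
to a crepant resolution $\tX\to X$, so $\omega_\tX^{-1}$ is big and nef. Over
$\Qbar$, the exceptional divisors are $E_0$, corresponding to the central curve,
and $E_1,E_2,E_3$, indexed by the roots $\theta_i$ of $F(s,1)$.

Let $D_i$ be the strict transform of $\{z=\theta_iQ,\ w=0\}$. On the resolution
of the $\Dfour$-singularity, the pencil spanned by $z$ and $n$ has fixed part
$2E_0+E_1+E_2+E_3$, and its moving part is free. So $(z:Q)$ defines a morphism
$\tX\to\PP^1$. Its fiber over $(\theta_i:1)$ is $E_i+2D_i$, and all other fibers
are integral. Let $\mathsf f$ be the class of a fiber.

The complement of $E_0$ in the generic fiber is the affine quadric
$Q(\xx)=F(s,1)$ over $\Qbar(s)$. Its units are constant and its Picard group is
trivial; for $m=3$, this uses that $F(s,1)$ is not a square. Therefore
$\Pic(\tX_\Qbar)$ is free on $E_0,\mathsf f,D_1,D_2,D_3$. This basis is permuted
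by the Galois group. Hence $\beta(\tX)=1$ and
$L(s,\Pic(\tX_\Qbar))=\zeta(s)^2\zeta_L(s)$. By Tsen's theorem, $\tX_\Qbar$ is
rational. So the Brauer group of $\tX$ is that of $\QQ$, and the Tamagawa measure
is taken over all adelic points.

The punctured cone over $X$ is a $\mathbb G_m$-torsor, and $\varpi$ has weight
$m-1$. As in \cite[\S5.4]{Pey95}, the numbers $\omega_v$ of \eqref{eq:omega} are
the Tamagawa volumes of the smooth locus of $X$ for the metrics defining $H$.
Since the resolution is crepant, they are also the volumes of $\tX(\QQ_v)$. Thus
\begin{equation*}
  \tau_H(\tX)=\rho_L\,\omega_\infty
  \prod_p\Bigl(1-\frac1p\Bigr)^2\frac{\omega_p}{\zeta_{L,p}(1)}.
\end{equation*}

Finally, put $D:=D_1+D_2+D_3$ and $E:=E_1+E_2+E_3=3\mathsf f-2D$. The group
$\Pic(\tX)$ has the basis $E_0,D,\mathsf f$, and $E_0,D,E$ generate a subgroup of
index $3$. The class $\mathsf h$ of $\OO(1)$ satisfies
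$2\mathsf h=2E_0+E+\mathsf f$, so
\begin{equation*}
  -K_\tX=(m-1)\mathsf h=(m-1)\bigl(E_0+\tfrac13D+\tfrac23E\bigr).
\end{equation*}
We claim that $E_0,D,E$ generate the effective cone. It suffices to find three
covering families of curves on $\tX_\Qbar$, each meeting only one of these
divisors. Lines in the general fibers meet only $E_0$. General complete
intersection curves on $X$ avoid the singular locus and meet only $D$.

For the third family, factor $tF(s,t)$ into two quadratic forms over $\Qbar$.
Since $Q$ is isotropic over $\Qbar$, this gives a vector $\xx(s,t)$ of quadratic
forms with $Q(\xx(s,t))=tF(s,t)$. The translates of the curve
$(\xx(s,t):sF(s,t):F(s,t)^2)$ under the orthogonal group of $Q$ cover a dense
subset of $X$. They are sections of $\tX\to\PP^1$ of $\mathsf h$-degree $2$. A
section does not meet the double components $D_i$, so its intersection numbers
with $D,E,E_0$ are $0,3,0$. This proves the claim.

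Integrating over the dual of the effective cone, we conclude that
\begin{equation*}
  \alpha(\tX)=\frac1{2!}\cdot\frac13\cdot
  \frac{1}{(m-1)^3\cdot\frac13\cdot\frac23}=\frac{3}{4(m-1)^3}.
\end{equation*}
Hence \eqref{eq:c} is Peyre's constant, and Theorem~\ref{thm:main} is proved.

\end{document}
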